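# Reduction of the matrix Laplace sequence and sine-Gordon type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faizulina and Khakimova showed that the Laplace sequence of the elliptic sine-Gordon type equation closes on three fields. We extend this result to two infinite families of hyperbolic systems: the affine Toda systems of all simple Lie algebras, and a family of $(n-1)$-component systems whose first member is the elliptic equation. The matrix Laplace sequence is proved to be infinite and to admit a reduction to $n+1$ fields, where $n$ is the Coxeter number. Among reductions with the same dependence on the spectral parameter as in the scalar case, none is shorter, and those of this length are unique. For the elliptic family we also construct a Lax pair, mutually inverse recursion operators and commuting hierarchies of local symmetries.

## 1. Introduction

Integrable hyperbolic equations and systems

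$$u_{xy}=F(u,u_x,u_y),\qquad u\in\mathbb C^r, \tag{1.1}$$

occur in field theory, nonlinear optics and the geometry of surfaces. The basic scalar example is the sine-Gordon equation, and its best known multi-component relatives are the affine Toda systems. The study of such a model usually starts from a Lax pair and recursion operators. These can be extracted from the Laplace cascade of the linearization

$$\mathsf Lv:=v_{xy}+av_x+bv_y+cv=0,\qquad a=-F_{u_x},\quad b=-F_{u_y},\quad c=-F_u. \tag{1.2}$$

We first describe the matrix version of the cascade [1]. Starting from $v_{[0]}=v$, one has for $i\ge0$

$$\begin{aligned}(D_y+a_{[i]})v_{[i]}&=v_{[i+1]}, & (D_x+b)v_{[i+1]}&=h_{[i]}v_{[i]},\\ (D_x+b_{[-i]})v_{[-i]}&=v_{[-i-1]}, & (D_y+a)v_{[-i-1]}&=h_{[-i-1]}v_{[-i]}.\end{aligned} \tag{1.3}$$

Here $a_{[0]}=a$, $h_{[0]}=D_xa+ba-c$ and

$$a_{[i+1]}=(h_{[i]}a_{[i]}-D_yh_{[i]})h_{[i]}^{-1},\qquad h_{[i+1]}=h_{[i]}+D_xa_{[i+1]}-D_yb+[b,a_{[i+1]}]. \tag{1.4}$$

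Interchanging $x\leftrightarrow y$ and $a\leftrightarrow b$ turns $a_{[i]},h_{[i]}$ into $b_{[-i]},h_{[-i-1]}$. For $r=1$, termination of the sequence on both sides characterizes equations of Liouville type [2]. For systems, a characteristic integral forces some $\det h_{[i]}$ to vanish [3], as happens for the open Toda chains [4].

Soliton equations behave differently. Habibullin, Khakimova and Poptsova [5] found that the infinite sequence of the sine-Gordon equation can be closed by two linear relations. In [6] this was conjectured for all integrable scalar equations without characteristic integrals. After inversion of $\lambda$, the relations displayed in [6, 7] are the case $r=k=m=1$ of

$$\begin{aligned}v_{[m+1]}&=\sum_{j=0}^{m}\alpha_{[j]}v_{[j]}+\lambda^{-1}\sum_{j=-k}^{0}\hat\alpha_{[j]}v_{[j]},\\ v_{[-k-1]}&=\sum_{j=-k}^{0}\beta_{[j]}v_{[j]}+\lambda\sum_{j=0}^{m}\hat\beta_{[j]}v_{[j]}.\end{aligned} \tag{1.5}$$

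Here $k,m\ge1$, the matrix coefficients do not depend on $\lambda$, and $\hat\alpha_{[-k]}$, $\hat\beta_{[m]}$ are invertible. Equations (1.3), (1.5) form a closed linear system for the fields $v_{[-k]},\dots,v_{[m]}$. We call (1.5) a *reduction* if this system is compatible by virtue of (1.1) for all $\lambda\ne0$.

The last case in the list [8] of sine-Gordon type equations with third-order symmetries was the Borisov–Zykov equation [9]

$$u_{xy}=\sqrt{\wp(u)-\mu}\,\sqrt{u_x^2+1}\,\sqrt{u_y^2+q},\qquad 4\mu^3-g_2\mu-g_3=0. \tag{1.6}$$

Faizulina and Khakimova [7] computed its reduction, recursion operators and Lax pair. Later work [10, 11] treats scalar semi-discrete equations; in [11] linearity in $\lambda^{\pm1}$ is taken as an assumption. We know of no corresponding result for systems.

We consider two families. Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$ and Coxeter number $n$, with Cartan subalgebra $\mathfrak h$. Let $\gamma_1,\dots,\gamma_r$ be the simple roots and $\gamma_0$ the lowest root, with $\sum\ell_i\gamma_i=0$, $\ell_0=1$. Let $H_i\in\mathfrak h$ be dual to $\gamma_i$ under an invariant form $\langle\cdot,\cdot\rangle$. The first family consists of the Toda systems

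$$\theta_{xy}=\sum_{i=0}^r\ell_iH_ie^{\gamma_i(\theta)},\qquad \theta\in\mathfrak h. \tag{1.7}$$

For the second, fix $n\ge2$ and $\rho\ne0$ with $\kappa:=\rho^n\ne1$. The unknowns $u_j$, $j\in\mathbb Z/n$, satisfy $\sum u_j=n\ln\rho$, so that $r=n-1$. Define algebraic functions $p_j,q_j$ by

$$\begin{aligned}p_{j+1}-p_j&=u_{j,x}, & \prod p_j&=\prod(e^{u_j}-1),\\ q_{j+1}-q_j&=u_{j,y}, & \prod q_j&=\prod(e^{-u_j}-1).\end{aligned} \tag{1.8}$$

We take the branches equal to $\rho-1$ and $\rho^{-1}-1$ at $u_j\equiv\ln\rho$. The system is

$$u_{j,xy}=M_{j+1}-M_j,\qquad M_j=p_jq_j(t_{j-1}-t_j),\qquad t_j=\frac1{e^{u_j}-1}. \tag{1.9}$$

It comes from the Ferapontov–Shabat–Yamilov lattice [12, 13]

$$w_{j,xy}=w_{j,x}w_{j,y}\left(\frac1{w_j-w_{j-1}}-\frac1{w_{j+1}-w_j}\right)$$

by setting $w_{j+n}=\kappa w_j$ and $u_j=\ln(w_{j+1}/w_j)$ and fixing the two first-order integrals. For $n=2$ it is equivalent to (1.6).

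The constant solutions $\theta=0$ and $u_j=\ln\rho$ will be called the *vacuum*. A *local function* is a germ, meromorphic at the vacuum, in finitely many of the variables $u,u_x,u_y,u_{xx},u_{yy},\dots$. Local functions form a field $\mathcal F$, over which the coefficients in (1.5), invertibility and linear independence are understood.

Our main result is that, for both families, **the least value of $k+m$ for which a reduction (1.5) exists is $n$. For every such pair $(k,m)$ the reduction exists and is unique up to scaling of $\lambda$.** The three fields in [7] thus reflect the Coxeter number $2$ of $\mathfrak{sl}_2$.

Several ingredients are known. The Lax pair and the hierarchy of (1.7) are classical [14–16], and so is the derivation of recursion operators from a Lax pair [17]. The linear problem of the lattice is taken from [12, 13, 18], and its periodic closures were related to periodic Laplace sequences in [13]. The passage to new equations through eigenfunctions follows [9, 19]. We have not found system (1.9) itself in the literature. Twisted Toda systems are not treated here.

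In §2 we construct the reductions and recursion operators for (1.7). Section 3 gives a Lax pair for (1.9), and §4 gives its reductions and recursion operators. Minimality and uniqueness are proved in §5. In §6 we identify the case $n=2$ with (1.6).

## 2. Reductions of the Laplace sequence and recursion operators for system (1.7)

Choose root vectors $E_i^\pm$ of $\pm\gamma_i$ with $[E_i^+,E_j^-]=\delta_{ij}H_i$, and put

$$\Lambda=\sum\sqrt{\ell_i}\,E_i^+,\qquad \bar\Lambda=\sum\sqrt{\ell_i}\,E_i^-,\qquad \bar\Lambda_\theta=e^{-\operatorname{ad}\theta}\bar\Lambda,\qquad \nabla=D_x+\operatorname{ad}\theta_x.$$

Then $\nabla\bar\Lambda_\theta=0$. System (1.7) reads $\theta_{xy}=[\Lambda,\bar\Lambda_\theta]$, and (1.2) reads $v_{xy}=[\Lambda,[\bar\Lambda_\theta,v]]$. The Lax pair is

$$\Psi_x=U\Psi,\quad \Psi_y=V\Psi,\qquad U=s\Lambda-\theta_x,\quad V=s^{-1}\bar\Lambda_\theta. \tag{2.1}$$

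Grade $\mathfrak g=\bigoplus\mathfrak g_d$ by the height of roots modulo $n$, so that $\mathfrak g_0=\mathfrak h$. We use the following facts from [20] and [21, ch. VI, §1.11].

- The elements $\Lambda,\bar\Lambda$ are regular semisimple and commute.
- Their centralizer $\mathfrak s$ has a basis $S_i\in\mathfrak g_{\nu_i}$, where $1\le\nu_i\le n-1$ are the exponents.
- The grading automorphism acts on $\mathfrak s$ as a Coxeter element. It splits the roots of $\mathfrak s$ into $r$ orbits of length $n$, with linearly independent representatives $\chi_1,\dots,\chi_r$.

Let $T_{i,d}\in\mathfrak g_d$ be the components of a root vector $T_i$ of $\chi_i$. The elements $S_i$, $T_{i,d}$ form a basis of $\mathfrak g$, so $\dim\mathfrak g=r(n+1)$. Moreover,

$$[S,T_{i,d}]=\chi_i(S)\,T_{i,d+\nu}\qquad\text{for } S\in\mathfrak s\cap\mathfrak g_\nu. \tag{2.2}$$

The numbers $\mu_i=\chi_i(\Lambda)$ and $\bar\mu_i=\chi_i(\bar\Lambda)$ are nonzero. At the vacuum $a=b=0$, and the $T_{i,0}$ form an eigenbasis of $-c$ with eigenvalues $\mu_i\bar\mu_i$ (compare [22]). There (1.2) has the *waves*

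$$W_i(\zeta)=T_{i,0}\,\mathcal E_i(\zeta),\qquad \mathcal E_i(\zeta)=\exp(\zeta\mu_ix+\zeta^{-1}\bar\mu_iy).$$

**Theorem 1.** *All Laplace invariants of system (1.7) are invertible. For any $k,m\ge1$ with $k+m=n$, its Laplace sequence admits a reduction (1.5).*

The first assertion is immediate. Total derivatives of holomorphic local functions vanish at the vacuum. Induction in (1.4) then shows that all coefficients are holomorphic there, with $a_{[i]}=b_{[-i]}=0$ and $h_{[i]}=-c$.

For the second assertion, consider the chain of equations for $Y_d\in\mathfrak g_d$, $d\in\mathbb Z$:

$$\nabla Y_d=[\Lambda,Y_{d-1}],\qquad D_yY_d=[\bar\Lambda_\theta,Y_{d+1}]. \tag{2.3}$$

The function $v=Y_0$ solves (1.2), because

$$D_xD_yY_0=\nabla[\bar\Lambda_\theta,Y_1]=[\bar\Lambda_\theta,[\Lambda,Y_0]]=[\Lambda,[\bar\Lambda_\theta,Y_0]].$$

We call the chain *periodic* if $Y_{d-n}=\lambda Y_d$. In terms of $X=\sum_{d=0}^{n-1}z^dY_d$, where $z^n=\lambda$, the periodic chain is the adjoint form of (2.1) at $s=z$. Hence it is a compatible system of order $r(n+1)$, and each $v_{[j]}$ is linear in $X$.

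**Lemma 1.** *For $\lambda\ne0$, the components of any $n+1$ consecutive terms $v_{[j]}$ are independent linear forms in $X$.*

**Proof.** Their determinant is a holomorphic local function, so one nonzero value suffices. Take $\zeta^n\ne0,\lambda$ and $\theta=\epsilon\sum_iW_i(\zeta)$. This solves (1.7) modulo $\epsilon^2$. We evaluate the determinant at $x=y=0$ for small $\epsilon$.

At $\epsilon=0$ the periodic chain has the $rn$ solutions

$$Y_d=z^{-d}T_{i,d}\,\mathcal E_i(z),\qquad z^n=\lambda, \tag{2.4}$$

for which $v=W_i(z)$. A basis is completed by the $r$ solutions $Y_d=\sigma_dS$. Here $S=S_j$, $\nu=\nu_j$, $\sigma_{\nu+ln}=\lambda^{-l}$, and all other $\sigma_d$ are zero. For these $v=0$, so we continue them to first order:

$$Y_d=\sigma_dS+\epsilon f_d\sum_i\chi_i(S)\,T_{i,d}\,\mathcal E_i(\zeta).$$

By (2.2), both equations (2.3) reduce modulo $\epsilon^2$ to

$$f_{d-1}=\zeta(f_d-\sigma_d). \tag{2.5}$$

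The solution with $f_{d-n}=\lambda f_d$ gives

$$v=\epsilon\,\frac{\lambda\zeta^\nu}{\zeta^n-\lambda}\sum_i\chi_i(S)\,W_i(\zeta)+O(\epsilon^2). \tag{2.6}$$

The matrix $(\chi_i(S_j))$ is invertible. Therefore the determinant is $O(\epsilon^r)$. Up to a nonzero factor, its coefficient at $\epsilon^r$ is the determinant formed at the vacuum by the waves $W_i(z)$, $z^n=\lambda$, and $W_i(\zeta)$.

For $v=W_i(\zeta)$ we have $v_{[j]}=\zeta^{-j}\bar\mu_i^{\,j}v$ if $j\ge0$, and $v_{[j]}=\zeta^{-j}\mu_i^{-j}v$ if $j\le0$. So this coefficient is a nonzero multiple of a product of $r$ Vandermonde determinants, each with $n+1$ distinct nodes. Lemma 1 is proved.

**Proof of Theorem 1.** Equations (2.3) express $D_x^jY_0$ and $D_y^jY_{-n}$, $0\le j\le n$, through the $r(n+2)$ components of $Y_{-n},\dots,Y_0$. Since $Y_{-n}=\lambda v$, we obtain the following property.

$(*)$ *The vectors $v_{[-j]}$ and $\lambda v_{[j]}$, $0\le j\le n$, are linear forms in $r(n+2)$ variables, with coefficients independent of $\lambda$.*

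Consequently the $r(n+3)$ components of

$$v_{[-k-1]},\dots,v_{[0]},\qquad \lambda v_{[0]},\dots,\lambda v_{[m]}$$

satisfy at least $r$ independent relations with coefficients independent of $\lambda$. A relation not containing $v_{[-k-1]}$ must be trivial, by Lemma 1 applied at two values of $\lambda$. So the relations can be solved for $v_{[-k-1]}$, which gives the second line of (1.5). The same argument for $v_{[-k]},\dots,v_{[0]},\lambda v_{[0]},\dots,\lambda v_{[m+1]}$ gives the first line.

Lemma 1 for the ranges $[-k+1,m+1]$ and $[-k-1,m-1]$ shows that $\hat\alpha_{[-k]}$ and $\hat\beta_{[m]}$ are invertible. Finally, $X\mapsto(v_{[-k]},\dots,v_{[m]})$ is an invertible gauge transformation from the periodic chain to (1.3), (1.5). The latter system is therefore compatible. Theorem 1 is proved.

**Corollary of Theorem 1.** *The reduced system is gauge equivalent to the adjoint form of (2.1). Its coefficients are found by inverting one matrix of order $\dim\mathfrak g$.*

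We turn to recursion operators. By the Drinfeld–Sokolov lemma [15, 16], there is a formal gauge transformation $\mathcal T=\exp\sum_{j\ge1}s^{-j}\mathcal T_j$ that turns $U,V$ into $\mathfrak s$-valued series

$$\tilde U=s\Lambda+O(s^{-1}),\qquad \tilde V=O(s^{-1}). \tag{2.7}$$

The coefficients $\mathcal T_j\in\mathfrak g_{-j}$ are polynomials in $\theta_x,\theta_{xx},\dots$ without constant terms. For $e\ge1$ and $S\in\mathfrak s\cap\mathfrak g_e$, write $\operatorname{Ad}\mathcal T(S)=\sum_{j\ge0}s^{-j}Z_{e-j}$. Then $Z_d$ is a local solution of (2.3), with $Z_e=S$ and $Z_d=0$ for $d>e$. So $K_{S,e}=Z_0$ is a symmetry. We write $Z^i$ for the solution with $S=S_i$, $e=\nu_i$.

A *segment* is a collection $Y_{-n},\dots,Y_0$ satisfying those equations (2.3) that contain no other terms. Both ends of a segment solve (1.2). Given a solution $v$ of (1.2), introduce potentials by

$$D_x\vartheta_i=-\langle Z_0^i,v_x\rangle,\qquad D_y\vartheta_i=-\langle D_yZ_0^i,v\rangle. \tag{2.8}$$

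These equations are compatible because $c$ is symmetric. Put $Y_0=v$ and define $Y_{-1},\dots,Y_{-n}$ successively by

$$[\Lambda,Y_{-d}]=\nabla Y_{1-d},\qquad \sum_{j=1}^{d}\langle Z_j^i,Y_{-j}\rangle=\vartheta_i\quad\text{for all } i \text{ with } \nu_i=d. \tag{2.9}$$

As in [23], a recursion operator is understood as a transformation of solutions of (1.2) involving potentials. Identities for it hold for a suitable choice of integration constants.

**Proposition 1.** *Equations (2.9) determine a segment, and every segment arises in this way. The map $R_x:v\mapsto Y_{-n}$ is a recursion operator of the form*

$$R_xv=\mathcal Rv+\sum_{i=1}^rK_i\vartheta_i, \tag{2.10}$$

*where $\mathcal R$ is a differential operator of order $n$ in $D_x$ and the $K_i$ are local symmetries. Its inverse $R_y$ has the same form in the direction $y$. On the reduction $R_xv=\lambda v$, and $R_xK_{S,e}=K_{S,e+n}$. The symmetries $K_{S_i,\nu_i+ln}$, $l\ge0$, and their counterparts in the direction $y$ commute and are linearly independent over $\mathbb C$.*

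We need a lemma from the symbolic approach (compare [24]). It uses only the form of (1.2) at the vacuum.

**Lemma 2.** *Let $f$ be a vector of holomorphic local functions vanishing at the vacuum. Then $f=0$ in each of the following cases:*

*(a) $D_yf=\mathcal Mf$ for a holomorphic matrix $\mathcal M$;*

*(b) $f$ is a symmetry with zero linear part.*

**Proof.** Polarize the lowest homogeneous part of $f$, of degree $p$, and evaluate it on $p$ waves with exponents $\xi_lx+\eta_ly$. The result is annihilated by the vacuum value of $\sum\eta_l-\mathcal M$ in case (a). In case (b), where $p\ge2$, it is annihilated by that of $(\sum\xi_l)(\sum\eta_l)+c$. Both matrices are invertible for generic parameters of the waves. Such waves span the space of any finite set of dynamical variables, so the lowest part vanishes.

**Proof of Proposition 1.** Let $\Theta_i$ be the sum in (2.9), let $d=\nu_i$, and put $\Delta_j=D_yY_{-j}-[\bar\Lambda_\theta,Y_{1-j}]$. Once $Y_{-1},\dots,Y_{-d}$ are found, differentiation gives telescoping sums:

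$$\begin{aligned}D_x\Theta_i&=-\langle Z_0^i,v_x\rangle+\langle S_i,\nabla Y_{-d}\rangle,\\ D_y\Theta_i&=-\langle D_yZ_0^i,v\rangle+\sum_{j=1}^d\langle Z_j^i,\Delta_j\rangle.\end{aligned} \tag{2.11}$$

The map $\operatorname{ad}\Lambda$ has kernel $\mathfrak s$ and image $\mathfrak s^\perp$. So (2.9) has a unique solution whenever $\nabla Y_{1-d}\perp\mathfrak s$. This is automatic for $d=1$. At later steps it follows from (2.8) and the first identity (2.11).

Next, (1.2) gives $[\Lambda,\Delta_1]=0$, and (1.7) gives $[\Lambda,\Delta_{j+1}]=\nabla\Delta_j$. If $\Delta_j=0$ for $j<d$, then $\Delta_d\in\mathfrak s$. The second identity (2.11) gives $\Delta_d\perp\mathfrak s$, so $\Delta_d=0$. Thus we have a segment. Conversely, for any segment, (2.11) shows that the $\Theta_i$ satisfy (2.8).

By induction, $Y_{-d}$ is an operator of order at most $d-1$ applied to $v_x$, plus a combination of the $\vartheta_i$ with local coefficients. This gives (2.10). Taking $v=0$ and constant $\vartheta_i$ shows that the $K_i$ are symmetries.

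Restricting the periodic chain and the chain $Z$ to a segment gives $R_xv=\lambda v$ and $R_xK_{S,e}=K_{S,e+n}$. In particular, at the vacuum

$$R_xW_i(\zeta)=\zeta^nW_i(\zeta), \tag{2.12}$$

so the order of $\mathcal R$ is exactly $n$.

The functions $\bar Y_d=e^{\operatorname{ad}\theta}Y_d$ satisfy (2.3) with $x\leftrightarrow y$, $\Lambda\leftrightarrow\bar\Lambda$, $\theta\to-\theta$, $d\to-d$. Hence a segment can equally be built from its other end, and this defines $R_y$.

Finally, evaluate the linear part of $Z_d$ on a wave. The $x$-equations force its $\mathfrak s$-component to vanish and determine the rest by (2.5) with $\sigma_d=\delta_{d,e}$. So the linear part of $K_{S,e}$ multiplies $W_i(\zeta)$ by $-\chi_i(S)\zeta^e$. The $y$-symmetries give negative powers of $\zeta$ in the same way. These linear parts are independent and commute, so the symmetries commute by Lemma 2(b). Proposition 1 is proved.

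## 3. Construction of the Lax pair of the usual form for system (1.9)

Put $P_j=p_jt_j$ and $Q_j=-q_j(1+t_{j-1})$. By (1.8), $\prod P_j=\prod Q_j=1$. Consider the linear problem of order $n$

$$\psi_{j,x}=P_j(\psi_{j+1}-\psi_j),\qquad \psi_{j,y}=Q_j(\psi_{j-1}-\psi_j),\qquad \psi_{j+n}=\lambda\psi_j. \tag{3.1}$$

It is compatible for all $\lambda$ precisely when

$$(\ln P_j)_y=Q_{j+1}-Q_j,\qquad (\ln Q_j)_x=P_{j-1}-P_j. \tag{3.2}$$

**Theorem 2.** *Equations (3.2) hold if and only if $u$ solves (1.9). Thus (3.1) is a Lax pair for (1.9).*

**Proof.** Since $dt_j/du_j=-t_j(1+t_j)$, for arbitrary functions $u_j$ we have

$$\begin{aligned}(\ln P_j)_y-Q_{j+1}+Q_j&=(p_{j,y}-M_j)/p_j,\\ (\ln Q_j)_x-P_{j-1}+P_j&=(q_{j,x}-M_j)/q_j.\end{aligned}$$

So (3.2) implies $p_{j,y}=M_j$, and hence (1.9). Conversely, (1.9) says that $p_{j,y}-M_j$ does not depend on $j$. The left-hand sides of the first identity sum to zero, and $\sum1/p_j\ne0$. Hence $p_{j,y}=M_j$. Likewise $q_{j,x}=M_j$. Theorem 2 is proved.

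For $\mathfrak g=\mathfrak{sl}_n$ with the trace form, (2.1) reads

$$\Psi_{j,x}=s\Psi_{j+1}-\theta_{j,x}\Psi_j,\qquad \Psi_{j,y}=s^{-1}e^{\theta_{j-1}-\theta_j}\Psi_{j-1},\qquad j\in\mathbb Z/n. \tag{3.3}$$

Let $g$ and $G$ be solutions of (3.3) for $s=1$ and $s=\rho$, taken up to constant factors and close to multiples of $(1,\dots,1)$.

**Lemma 3.** *Near the vacuum, the formulas*

$$\theta_j-\theta_{j+1}=\ln(P_jQ_{j+1}),\qquad \frac{g_{j+1}}{g_j}=P_j,\qquad \rho\,\frac{G_{j+1}}{G_j}=P_je^{u_j} \tag{3.4}$$

*give a one-to-one correspondence between solutions $u$ of (1.9) and triples $(\theta,g,G)$ in which $\theta$ solves (1.7).*

**Proof.** Given a triple, the substitution $\psi_j=s^j\Psi_j/g_j$ turns (3.3) into (3.1), with

$$\lambda=s^n,\qquad P_j=g_{j+1}/g_j,\qquad Q_j=e^{\theta_{j-1}-\theta_j}g_{j-1}/g_j.$$

In particular, $w_j=\rho^jG_j/g_j$ solves (3.1) for $\lambda=\kappa$. Therefore $u_j=\ln(w_{j+1}/w_j)$, $p_j=(\ln w_j)_x$ and $q_j=(\ln w_j)_y$ satisfy (1.8), and Theorem 2 applies.

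Conversely, let $u$ solve (1.9), and define a traceless $\theta$ by (3.4). Equations (3.2) give

$$(\theta_j-\theta_{j+1})_x=(\ln P_j)_x+P_j-P_{j+1},\qquad \theta_{j,xy}=P_jQ_{j+1}-P_{j-1}Q_j. \tag{3.5}$$

The second equality is (1.7). By (3.2) and (3.5), the equations $(\ln g_j)_x=P_j-\theta_{j,x}$ and $(\ln g_j)_y=Q_j$ are compatible with each other and with (3.4). Since $p_{j,y}=q_{j,x}$, we also recover $w_j$, and hence $G$. Lemma 3 is proved.

The correspondence is local in both directions, so it also identifies the linearizations. By (3.5), $\theta_x$ depends only on $u$ and its $x$-derivatives.

## 4. Reductions of the Laplace sequence and recursion operators for system (1.9)

At the vacuum, the linearization of (1.9) is $v_{j,xy}=2v_j-v_{j+1}-v_{j-1}$. This is the same as for the $\mathfrak{sl}_n$ Toda system. We regard $v$ as a traceless diagonal matrix and use the waves of §2 with

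$$(T_i)_{jl}=\omega^{ij},\qquad \mu_i=\omega^i-1,\qquad S_\nu=\Lambda^\nu,$$

where $\omega$ is a primitive $n$th root of unity.

By Lemma 3, solutions $v$ of (1.2) correspond to variations $(\delta\theta,\delta g,\delta G)$ satisfying, for $s=1,\rho$,

$$D_x\delta\Psi=U\delta\Psi-(D_x\delta\theta)\Psi,\qquad D_y\delta\Psi=V\delta\Psi+[V,\delta\theta]\Psi. \tag{4.1}$$

Here $\delta\theta=\mathsf Dv$, where $\mathsf D$ is the linearization of the first formula (3.4). In the other direction,

$$v_j=\phi_{j+1}-\phi_j,\qquad \phi_j=\delta G_j/G_j-\delta g_j/g_j.$$

For a segment put $\Pi=\sum_{d=0}^{n-1}s^dY_{d-n}$. Summing (2.3) gives

$$D_x\Pi-[U,\Pi]=-D_x(s^nY_0-Y_{-n}),\qquad D_y\Pi-[V,\Pi]=[V,s^nY_0-Y_{-n}]. \tag{4.2}$$

Hence every periodic chain with $\lambda\ne0,1,\kappa$ yields the solution $\delta\theta=Y_0$, $\delta\Psi=\Pi\Psi/(s^n-\lambda)$ of (4.1). With $P_j^{(d)}=P_j\cdots P_{j+d-1}$ and $u_j^{(d)}=u_j+\dots+u_{j+d-1}$, the corresponding $v$ is given by

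$$\phi_j=\sum_{d=0}^{n-1}(Y_d)_{j,j+d}\,P_j^{(d)}\left(\frac{\lambda\exp u_j^{(d)}}{\kappa-\lambda}-\frac{\lambda}{1-\lambda}\right). \tag{4.3}$$

We call $\lambda$ *admissible* if $\lambda\ne0$ for system (1.7), and if $\lambda\ne0,1,\kappa$ for system (1.9).

**Theorem 3.** *All Laplace invariants of system (1.9) are invertible. For any $k,m\ge1$ with $k+m=n$, its Laplace sequence admits a reduction (1.5). For admissible $\lambda$, this reduction is gauge equivalent to the adjoint form of (3.1) on $\mathfrak{sl}_n$.*

**Proof.** The invariants are treated as in §2. We must check Lemma 1 and property $(*)$ for the function (4.3), with $\lambda$ admissible.

At the vacuum, the solution (2.4) gives

$$v=\frac{(\omega^i-1)(1-\rho)\,z}{(z-1)(z-\rho)}\,W_i(z),$$

and the factor is nonzero. Since $\mathsf Dv=Y_0$, at the vacuum $\mathsf D$ multiplies every wave with a generic parameter by a nonzero number. So, for generic $\zeta$, the perturbation of $\theta$ used in Lemma 1 comes from a perturbation of $u$ by the waves $W_i(\zeta)$.

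For $Y_d=\sigma_d\Lambda^\nu$, the vacuum value of $\phi_j$ does not depend on $j$. Thus $v=\epsilon v'+O(\epsilon^2)$. The function $v'$ solves the vacuum equation and is a combination of the exponentials $\mathcal E_i(\zeta)$ with constant vector coefficients. It is therefore a sum of waves with generic parameters, and $\mathsf Dv'$ is the coefficient of $\epsilon$ in (2.6). So $v'$ differs from that coefficient only by a nonzero factor, independent of $\nu$, in front of each $W_i(\zeta)$. The Vandermonde argument applies unchanged, and Lemma 1 holds.

To check $(*)$, put

$$\eta_j=\delta\ln(g_{j+1}/g_j),\qquad \eta'_j=\delta\ln(G_{j+1}/G_j),$$

so that $v=\eta'-\eta$. We take as variables the $2r+(\dim\mathfrak g-r)=r(n+2)$ components of

$$\eta,\quad\eta',\quad Y_{-1},\dots,Y_{1-n}. \tag{4.4}$$

By (3.3), $D_x\eta$ and $D_x\eta'$ are forms in $\eta$, $\eta'$ and $D_xY_0=[\Lambda,Y_{-1}]$. The last term cancels in $D_xv$. So $D_x^jv$, $j\le n$, is a form in (4.4).

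Define $\bar\eta,\bar\eta'$ in the same way from $\bar\Psi=e^\theta\Psi$. This vector satisfies $\bar\Psi_{j,y}=\theta_{j,y}\bar\Psi_j+s^{-1}\bar\Psi_{j-1}$. Then $v=\bar\eta'-\bar\eta$, and $D_y^jv$, $j\le n$, is a form in $\bar\eta,\bar\eta',Y_1,\dots,Y_{n-1}$. After multiplication by $\lambda$, these become forms in (4.4) with coefficients independent of $\lambda$. Indeed, $\lambda Y_d=Y_{d-n}$ and

$$\lambda e^{-\theta}\delta\bar\Psi=\lambda(\delta\Psi+Y_0\Psi)=s^n\delta\Psi-\sum_{d=1}^{n-1}s^dY_{d-n}\Psi.$$

This proves $(*)$.

The proof of Theorem 1 now applies for admissible $\lambda$. The compatibility condition is a Laurent polynomial in $\lambda$, so it holds for $\lambda=1,\kappa$ as well. The gauge equivalence with (3.1) is given by $\psi_j=z^j\Psi_j/g_j$. Theorem 3 is proved.

To obtain the recursion operator, take a solution $v$ of (1.2) and build a segment from $Y_0=\mathsf Dv$ by (2.8), (2.9). Define

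$$\begin{aligned}(R_xv)_j&=\kappa v_j+(\kappa-1)\,\delta\ln P_j-\varphi_{j+1}+\varphi_j,\\ \varphi_j&=\sum_{d=1}^{n-1}(Y_{d-n})_{j,j+d}\,P_j^{(d)}\big(\exp u_j^{(d)}-1\big).\end{aligned} \tag{4.5}$$

For the chain $Z$ of §2, define

$$(K_{S,e})_j=\phi_{j+1}-\phi_j,\qquad \phi_j=-\sum_{d=1}^{e}(Z_d)_{j,j+d}\,P_j^{(d)}\big(\exp u_j^{(d)}-1\big). \tag{4.6}$$

**Proposition 2.** *The assertions of Proposition 1 on $R_x$, $R_y$ and the symmetries hold for system (1.9), with $R_x$ and $K_{S,e}$ given by (4.5) and (4.6).*

**Proof.** By (4.2), the variation

$$\tilde\delta\theta=Y_{-n},\qquad \tilde\delta\Psi=s^n\delta\Psi-\Pi\Psi \tag{4.7}$$

again solves (4.1). The corresponding solution of (1.2) is (4.5). The expressions $\delta\ln P_j$ and $D_xY_0$ are operators of orders $1$ and $2$ in $D_x$ applied to $v$. This gives the form (2.10). On a periodic chain, (4.7) multiplies the variation by $\lambda$.

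Solving (4.7) for the original variation gives

$$\delta\bar\Psi=s^{-n}\tilde\delta\bar\Psi+\sum_{d=0}^{n-1}s^{-d}\,\bar Y_{-d}\bar\Psi.$$

This is the mirror image of (4.7), so it defines the inverse operator $R_y$.

The summation that led to (4.2) also shows that $\delta\theta=Z_0$, $\delta\Psi=-\sum_{d=0}^es^dZ_d\Psi$ solves (4.1). This solution is (4.6), and (4.7) changes $e$ into $e+n$ in it. It vanishes at the vacuum, and $\mathsf DK_{S,e}=Z_0$. As in the proof of Theorem 3, its linear part therefore multiplies $W_i(\zeta)$ by $-\chi_i(S)\zeta^e$. Independence and commutativity follow as before. Proposition 2 is proved.

For example, $K_{\Lambda,1}=-u_x$. For $n\ge3$, the choice $S=\Lambda^2$, $e=2$ gives the second-order symmetry

$$u_{j,t}=\phi_{j+1}-\phi_j,\qquad \phi_j=p_j(\theta_j+\theta_{j+1})_x-P_jP_{j+1}\big(e^{u_j+u_{j+1}}-1\big),$$

with $\theta_x$ taken from (3.5).

## 5. Minimality and uniqueness of the reductions

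In this section both families are treated together.

**Proposition 3.** *For admissible $\lambda$, the reductions of Theorems 1 and 3 have no proper nonzero invariant subspace over $\mathcal F$. For $n\ge3$, reductions with different admissible $\lambda$ are not gauge equivalent over $\mathcal F$.*

**Proof.** We work with the adjoint forms of (2.1) and (3.1). Their coefficients contain derivatives of first order at most.

An invariant subspace is a local function $\mathcal W$ with values in a Grassmannian. Its total derivatives are given by the infinitesimal action of the Lax matrices. If $\mathcal W$ depended on some $x$-derivative, $D_x\mathcal W$ would depend on the next higher one, while the other side of the equation would not. The same holds for $y$. So $\mathcal W$ depends on the fields only. This argument also applies to a gauge matrix $\mathcal G$ between the systems for $\lambda$ and $\lambda'$.

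*System (1.7).* The matrix $V$ does not contain $\theta_y$, so $\mathcal W$ is constant. It is invariant under $\operatorname{ad}\bar\Lambda_\theta$ for all $\theta$, and hence under every $\operatorname{ad}E_i^-$. These elements generate $\mathfrak g$, so $\mathcal W$ is an ideal.

Similarly $\mathcal G$ is constant, and it induces an automorphism of $\mathfrak g$ multiplying every $E_i^-$ by $z/z'$. The lowest root vector is then multiplied by $(z/z')^{n-1}$. Its pairing with $E_0^-$ is nonzero and is preserved, so $\lambda=\lambda'$.

*System (1.9).* On functions of $u$ we have $D_x=\sum p_j\partial_j$ and $D_y=\sum q_j\partial_j$, where $\partial_j=\partial_{u_{j-1}}-\partial_{u_j}$. The matrices of (3.1) are linear in $p$ and in $q$. For fixed $u$, the possible vectors $p$ span $\mathbb C^n$, and so do the vectors $q$.

Comparing the two resulting expressions for $\partial_j\mathcal W$ shows that $\mathcal W(u)$ is invariant under $\operatorname{ad}N_j$. Here $N_j$ is the matrix whose only nonzero row, the $j$th, is the form

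$$\psi\mapsto t_j(\psi_{j+1}-\psi_j)-(1+t_{j-1})(\psi_j-\psi_{j-1}).$$

The sequences annihilated by all these forms are spanned by $1$ and $w_j$, whose multipliers are $1$ and $\kappa$. Hence the $N_j$ have no common kernel for admissible $\lambda$. For generic $u$, the entries $(j,j)$ and $(j,j+1)$ of $N_j$ are nonzero. A nonzero invariant subspace of $\mathbb C^n$ therefore contains one basis vector, and then all of them.

So the $N_j$ generate an irreducible Lie algebra containing a rank-one projector $\mathbf e\otimes\mathbf e^*$. It is well known that such an algebra contains $\mathfrak{sl}_n$. Indeed, its eigenspace for the eigenvalue $-1$ of $\operatorname{ad}(\mathbf e\otimes\mathbf e^*)$ is $L\otimes\mathbf e^*$ with $L\subset\ker\mathbf e^*$. The subspace $\mathbb C\mathbf e+L$ is invariant, so $L=\ker\mathbf e^*$. Dually, the eigenspace for $+1$ is maximal, and the two generate $\mathfrak{sl}_n$. Thus $\mathcal W$ is again an ideal.

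In the same way, $\mathcal G$ induces an automorphism of $\mathfrak{sl}_n$ taking the traceless part of each $N_j(\lambda)$ to that of $N_j(\lambda')$. These matrices have the same spectrum, proportional to $(n-1,-1,\dots,-1)$. For $n\ge3$ the automorphism is therefore inner. Then $\operatorname{tr}(N_1\cdots N_n)=\lambda\prod t_j$ gives $\lambda=\lambda'$. Proposition 3 is proved.

**Theorem 4.** *Suppose that system (1.7) or (1.9) admits a reduction (1.5) with $k+m\le n$. Then $k+m=n$, and after a scaling of $\lambda$ the reduction coincides with that of Theorem 1 or Theorem 3.*

**Proof.** We construct a formal solution common to the given reduction and to ours, and then use irreducibility.

*Step 1.* Write the second relation (1.5) as $\mathsf Av=\lambda\mathsf Bv$. Here $\mathsf A$ is a monic differential operator in $D_x$, and $\mathsf B$ is an operator in $D_y$. For a general solution $v$ of (1.2), let $f_+$ and $f_-=(\mathsf A-\lambda\mathsf B)v$ be the differences of the two sides in (1.5). Then

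$$(D_y+a)f_-+\lambda\hat\beta_{[m]}f_+=0,\qquad (D_x+b)f_++\lambda^{-1}\hat\alpha_{[-k]}f_-=0. \tag{5.1}$$

Indeed, by (1.3) the left-hand sides contain only $v_{[-k]},\dots,v_{[m]}$. They vanish on the reduction, where these fields take arbitrary values.

Eliminating $f_+$ gives $\mathsf L^\sharp f_-=0$, with

$$\mathsf L^\sharp=\hat\beta_{[m]}\big((D_x+b)\,\hat\beta_{[m]}^{-1}(D_y+a)-\hat\alpha_{[-k]}\big).$$

This operator does not contain $\lambda$. So $\mathsf L^\sharp\mathsf A$ and $\mathsf L^\sharp\mathsf B$ both annihilate all solutions of (1.2). Division by $\mathsf L$ gives

$$\mathsf L^\sharp\mathsf A=\tilde{\mathsf A}\mathsf L,\qquad \mathsf L^\sharp\mathsf B=\tilde{\mathsf B}\mathsf L, \tag{5.2}$$

where $\tilde{\mathsf A}$ is a monic operator in $D_x$.

*Step 2.* Let $z$ be a formal variable and $\mathbb K=\mathbb C((z^{-1}))$. Take (2.7) at $s=z$, and introduce a symbol $e^\Omega$ with $D_x\Omega=\chi_1(\tilde U)$, $D_y\Omega=\chi_1(\tilde V)$. Let $\mathcal H$ be the $\mathbb K$-space of solutions of (1.2) of the form

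$$v=e^\Omega\sum_{j\ge j_0}b_jz^{-j},\qquad b_j\in\mathcal F^r.$$

It is nonzero, since it contains the solution obtained from $X=e^\Omega\operatorname{Ad}\mathcal T(T_1)$ with $\lambda=z^n$.

Since $D_x\Omega=\mu_1z+O(z^{-1})$, monic operators in $D_x$ are bijective on such series. By (5.2), $\mathsf A^{-1}\mathsf B$ acts on $\mathcal H$. So does $R_x$, the potentials being series of the same form.

Equation (1.2) expresses $(D_y+a)b_j$ through the preceding coefficients. By induction all $b_j$ are holomorphic. Otherwise the least common denominator $\Delta$ of some $b_j$ would vanish at the vacuum and divide $D_y\Delta$, contrary to Lemma 2(a). The same lemma shows that a nonzero leading coefficient cannot vanish at the vacuum.

Hence evaluation at the vacuum embeds $\mathcal H$ in $\mathbb K^r$. By (2.12), $R_x$ is diagonalizable on $\mathcal H$, with eigenvalues among $\lambda_i=(z\mu_1/\mu_i)^n$. By the definition of $R_x$, an eigenvector with eigenvalue $\lambda_i$ comes from a periodic chain with $\lambda=\lambda_i$. For system (1.9) this follows from (4.7), which then gives $(s^n-\lambda_i)\delta\Psi=\Pi\Psi$ modulo multiples of $\Psi$.

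*Step 3.* Over a finite extension $\mathbb K'=\mathbb C((z^{-1/p}))$, the operator $\mathsf A^{-1}\mathsf B$ has an eigenvector:

$$(\mathsf B-\tau\mathsf A)v=0,\qquad v\ne0,\quad\tau\in\mathbb K'. \tag{5.3}$$

Decompose $v$ into nonzero eigenvectors of $R_x$ with distinct eigenvalues, and let $X^{(i)}$ be the corresponding periodic chains. For $n=2$ there is only one.

The fields $\mathcal F$ and $\mathbb K'$ are linearly disjoint over $\mathbb C$. Let $\mathbb L$ be the field they generate. Lemma 1 and Proposition 3 remain true over $\mathbb L$ for the values $\lambda_i$. A counterexample would involve finitely many elements of $\mathbb K'$, and a generic complex specialization of these would give a counterexample over $\mathcal F$.

The $\mathbb L$-linear relations among the components of all the $X^{(i)}$ form an invariant subspace in a direct sum of irreducible, pairwise inequivalent systems. Such a subspace is a sum of some of the summands. Since every $X^{(i)}$ is nonzero, the subspace is zero. Consequently (5.3) holds identically on the periodic chain with $\lambda=\lambda_i$.

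This relation involves the $k+m+2$ consecutive terms $v_{[-k-1]},\dots,v_{[m]}$, and it contains $v_{[m]}$ with an invertible coefficient. By Lemma 1, $k+m=n$ and $\tau\ne0$. Using Lemma 1 once more,

$$\mathsf A-\tau^{-1}\mathsf B=\mathsf A_0-\lambda_i\mathsf B_0,$$

where the subscript $0$ marks the reduction constructed above.

The coefficient of $v_{[m]}$ shows that $\tau\lambda_i\in\mathcal F\cap\mathbb K'=\mathbb C$. Since $\lambda_i$ is transcendental over $\mathcal F$, we get $\mathsf A=\mathsf A_0$ and $\mathsf B=\mathrm{const}\cdot\mathsf B_0$. By (5.1), the second relation (1.5) determines the first. Theorem 4 is proved.

In particular, for $n\ge3$ neither system has a reduction (1.5) with three fields. The theorem concerns the form (1.5) only. We make no claim about other kinds of dependence on $\lambda$, which include the closed systems spanned by local symmetries.

## 6. Scalar form of system (1.9)

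Let $n=2$. Put $u_1=\ln\rho+\tau$, $u_2=\ln\rho-\tau$ and $\Delta=\rho+\rho^{-1}-2\cosh\tau$. Then

$$p_2-p_1=\tau_x,\quad p_1p_2=\rho\Delta,\quad q_2-q_1=\tau_y,\quad q_1q_2=\Delta/\rho,\quad t_1-t_2=\Delta'/\Delta,$$

and (1.9) becomes

$$\tau_{xy}=\frac{\Delta'}{2\Delta}\left(\tau_x\tau_y+\sqrt{\tau_x^2+4\rho\Delta}\,\sqrt{\tau_y^2+4\Delta/\rho}\right).$$

In the variable $\mathsf u=\int d\tau/\sqrt\Delta$ this reads

$$\mathsf u_{xy}=f\sqrt{\mathsf u_x^2+4\rho}\,\sqrt{\mathsf u_y^2+4/\rho},\qquad f=\frac{\Delta'}{2\sqrt\Delta}.$$

With $C=(\rho+\rho^{-1})/2$ one finds

$$f^2=\frac{\Delta}4+\frac{C^2-1}{\Delta}-C,\qquad \frac{df}{d\mathsf u}=\frac\Delta4-\frac{C^2-1}{\Delta}.$$

Hence $(df/d\mathsf u)^2=(f^2+\rho)(f^2+\rho^{-1})$.

On the other hand, let $\mu',\mu''$ be the other two roots of the Weierstrass cubic. Then $f=\sqrt{\wp-\mu}$ satisfies $f'^2=(f^2+\mu-\mu')(f^2+\mu-\mu'')$. An affine change of $\mathsf u$ and scalings of $x$ and $y$ therefore give the following statement.

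**Proposition 4.** *Equation (1.6), with $q\ne0$ and distinct roots $\mu,\mu',\mu''$, is point equivalent to system (1.9) with $n=2$ and $\kappa=(\mu-\mu')/(\mu-\mu'')$.*

By Theorem 4, the reduction found in [7] is thus the case $n=2$ of Theorem 3. It is the only three-field reduction (1.5) of equation (1.6), whatever the order of the derivatives allowed in the coefficients.
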